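\documentclass[aps,prb,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{High orders of the correction-to-scaling exponent in dilute systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correction-to-scaling exponent $\omega$ of the dilute Ising model is
studied in $d=4-\varepsilon$ dimensions. Its $\sqrt\varepsilon$-expansion,
published so far through $\varepsilon^{5/2}$, is extended through
$\varepsilon^3$. An instanton calculation gives the large order behavior of
this series and of the minimally subtracted $\beta$-functions, including the
prefactor. The Borel transform is singular on the positive axis, so the
expansion is not Borel summable, a property derived earlier only for a
zero-dimensional model. The instability seen in the truncated series has a
different cause, a collision of the two stability eigenvalues at
$\varepsilon\approx0.012$.
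\end{abstract}
\pacs{64.60.Ak, 61.43.-j, 11.10.Gh}
\maketitle

Close to a critical point the couplings of a system relax towards a fixed
point of the renormalization group (RG). The slowest rate of this relaxation
is the universal correction-to-scaling exponent $\omega$. At reduced
temperature $\tau$ it enters the susceptibility as \cite{Wegner72}
\begin{equation}\label{wegner}
\chi\simeq\Gamma_0\,\tau^{-\gamma}\left(1+\Gamma_1\tau^{\omega\nu}
+\ldots\right),
\end{equation}
with critical exponents $\gamma,\nu$ and non-universal amplitudes $\Gamma_i$.

Quenched dilution takes the $3d$-Ising model to a new fixed point
\cite{Harris74}, at which $\omega$ is small and has proved hard to calculate
(see Table \ref{tab1}). Near four dimensions this fixed point has an expansion
in $s=\sqrt\varepsilon$ \cite{Khmel75,Grinstein76}. Folk, Holovatch and
Yavors'kii \cite{Folk99} expanded its two stability eigenvalues
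$\omega_1,\omega_2$ through $\varepsilon^2$. They found that the truncated
series for $\omega_2$ turns negative, and read this as indirect evidence
against Borel summability, possibly connected with zeros of the partition
function. Kompaniets, Kudlis and Sokolov \cite{Kompaniets21} added the terms
of order $\varepsilon^{5/2}$ from a six loop calculation.

The summability of a series is decided by its large order behavior. For the
dilute model this was found in zero dimensions by Bray et al.\ \cite{Bray87}.
McKane \cite{McKane94} traced it to the zeros of the partition function, and a
two-step summation of that model was given in Ref.\ \cite{Alvarez00}. In
higher dimensions replica instantons have been used to describe Griffiths
singularities \cite{Dotsenko99}. The large order behavior of the RG series was
still reported as unknown in Ref.\ \cite{Kompaniets21}, and we know of no
later determination.

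\begin{table}[b]
\begin{tabular}{l|l|l}
Method & order & $\omega$ at $d=3$\\
\hline
massive RG & four loops \cite{Folk99} & $0.372\pm0.005$\\
 & five loops \cite{Pakhnin00} & $0.32\pm0.06$\\
 & six loops \cite{Pelissetto00} & $0.25\pm0.10$\\
min.\ sub.\ RG & four loops \cite{Folk99} & $0.39\pm0.04$\\
Monte Carlo \cite{Hasenbusch07} & & $0.33\pm0.03$\\
$\sqrt\varepsilon$-expansion & $\varepsilon^2$ \cite{Folk99};
 $\varepsilon^{5/2}$ \cite{Kompaniets21} & no estimate\\
 & $\varepsilon^3$ and large orders (this work) & see text
\end{tabular}
\caption{\label{tab1}Calculations of $\omega$ for the dilute Ising model, with
the errors quoted by their authors.}
\end{table}

Here we obtain both the next term and the large order behavior. For small
$\varepsilon$ the exponent $\omega$ equals $\omega_1$, and
\begin{equation}\label{main1}
\omega_1=2\varepsilon+3.70401\,\varepsilon^{3/2}+11.3087\,\varepsilon^2
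+64.072\,\varepsilon^{5/2}+466.4\,\varepsilon^3+\ldots ,
\end{equation}
where the last term is new. Writing
$\omega_i=\sum_k\omega_{i,k}\,\varepsilon^{k/2}$ we find for $k\to\infty$
\begin{equation}\label{main2}
\omega_{1,k}\simeq2.425\left(\frac{27}{106}\right)^{k/2}\Gamma(k+6)\,
e^{-3.447\sqrt k}\cos\left(3.702\sqrt k+0.049\right).
\end{equation}
The same formula multiplied by $-80/159$ holds for $\omega_{2,k}$. The
constants are given in closed form in Eq.\ (\ref{final}). It follows that
neither series is Borel summable, as was suspected in Ref.\ \cite{Folk99}.

Equation (\ref{main1}) follows from an exact identity and published RG series.
Equation (\ref{main2}) is a result of Lipatov's semiclassical method
\cite{Lipatov77}, not a mathematical theorem. It rests on the two assumptions
which are also made for the pure model: the saddle points of least action
dominate, and renormalons do not contribute to minimally subtracted RG
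functions \cite{McKane84,Dunne22}. We do not sharpen the $d=3$ numbers of
Table \ref{tab1}.

We describe the dilute magnet by a scalar field in a random potential,
\begin{equation}\label{ham}
{\cal H}=\int{\rm d}^dx\left\{\frac12|\nabla\phi|^2+\frac12(m_0^2+\psi)\phi^2
+\frac{u_0}{4!}\phi^4\right\},\qquad
P[\psi]\propto\exp\Big(-\frac{3}{2v_0}\int{\rm d}^dx\,\psi^2\Big).
\end{equation}
Averaging $n\to0$ replicas over $\psi$ gives the interaction
$[u_0\sum_\alpha\phi_\alpha^4-v_0(\sum_\alpha\phi_\alpha^2)^2]/4!$ with
$u_0,v_0>0$ \cite{Grinstein76}. We work at the critical point in the minimal
subtraction scheme, with renormalized couplings $u\simeq u_0/16\pi^2$ and
$v\simeq v_0/16\pi^2$. Their logarithmic derivatives with respect to the scale
$\mu$ are $\beta_u=uF$ and $\beta_v=vG$, where
\begin{align}
F&=-\varepsilon+3u-4v-\tfrac{17}3u^2+\tfrac{46}3uv-\tfrac{82}9v^2+\ldots,
\nonumber\\
G&=-\varepsilon+2u-\tfrac83v-\tfrac53u^2+\tfrac{22}3uv-\tfrac{14}3v^2+\ldots
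\label{beta}
\end{align}
The five loop expressions \cite{Kleinert95} are listed in Ref.\
\cite{Folk00}; for conventions see Ref.\ \cite{note1}. The random fixed point
solves $F=G=0$. In six loop approximation \cite{Kompaniets21}
\begin{align}
u^*&=0.672927s-0.567019s^2+0.92997s^3+1.27497s^4+1.03926s^5,\nonumber\\
v^*&=0.504695s-0.595075s^2+0.794926s^3+0.581659s^4+1.02342s^5.\label{fp}
\end{align}
We shall need the first two orders exactly. The equation $F=G$ gives
$u=\frac43v+\frac89v^2+\ldots$. In $3G-2F$ the one loop terms cancel, and the
three loop terms equal $[32+56\zeta(3)]v^3/9$ at $u=4v/3$. Hence
$\varepsilon=\frac{106}{27}v^2+\frac{880+504\zeta(3)}{81}v^3+\ldots$, or
\begin{equation}\label{vinv}
\frac1{v^*}=\frac1{as}+\frac{220+126\zeta(3)}{159}+{\cal O}(s),\qquad
a=\sqrt{\frac{27}{106}}\,.
\end{equation}

The exponents $\omega_1,\omega_2$ are the eigenvalues of
$B=\partial(\beta_u,\beta_v)/\partial(u,v)$ at the fixed point. Let $T$ be the
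trace and $\Delta$ the determinant of $B$. With subscripts on $F$ and $G$
denoting derivatives, $\Delta=uv(F_uG_v-F_vG_u)$. Differentiating $F=G=0$ with
respect to $\varepsilon$ along the line of fixed points gives
$F_uu'+F_vv'=G_uu'+G_vv'=1$. Cramer's rule for $v'$ then yields the identity
\begin{equation}\label{ident}
\Delta=\frac{u^*v^*\,(F_u-G_u)}{{\rm d}v^*/{\rm d}\varepsilon}\,.
\end{equation}
No cancellation of leading terms occurs on the right hand side. Five terms of
$\Delta$ therefore need only (\ref{fp}) and the five loop polynomial
\begin{align}
F_u-G_u={}&1-8u+8v+76.64905u^2-173.66455uv+95.92665v^2\nonumber\\
&-926.7727u^3+3176.5729u^2v-3603.7316uv^2+1336.1848v^3\nonumber\\
&+12735.286u^4-57782.482u^3v+98797.353u^2v^2-74499.037uv^3+20622.613v^4 .
\end{align}
At the fixed point it equals $1-1.34585s-0.0617s^2-0.3105s^3+10.842s^4$, so
that
\begin{equation}\label{det}
\Delta=1.345853s^3-1.358491s^4-0.66721s^5-8.6425s^6-6.242s^7+\ldots
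\end{equation}
The larger eigenvalue is known to the same relative order
\cite{Folk99,Kompaniets21},
\begin{equation}\label{om2}
\omega_2=0.672927s-1.925509s^2-0.572525s^3-13.93126s^4-69.3309s^5+\ldots
\end{equation}
The quotient $\omega_1=\Delta/\omega_2$ is Eq.\ (\ref{main1}). Its first four
terms agree with those of Ref.\ \cite{Kompaniets21}.

The coefficients of $\Delta$ are much smaller than those of the eigenvalues,
and so are the coefficients of
\begin{equation}\label{trace}
T=0.672927s+0.074491s^2+3.131486s^3-2.62252s^4-5.259s^5+\ldots
\end{equation}
The rapid growth in (\ref{main1}) and (\ref{om2}) comes from the square root
in $\omega_{1,2}=\frac12(T\mp\sqrt{T^2-4\Delta})$, where
\begin{equation}\label{disc}
T^2-4\Delta=\tfrac{24}{53}s^2\left(1-11.667s+21.319s^2-0.870s^3+81.50s^4
+\ldots\right).
\end{equation}
From three to six loops the first zero of the bracket lies at $s_c=0.0857$,
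$0.1064$, $0.1063$, $0.1078$. Taking the last change as the uncertainty, the
eigenvalues collide at $\varepsilon_c=0.0116\pm0.0003$. There they become
complex conjugate, as is allowed at a random fixed point \cite{Aharony18}.
Just beyond $\varepsilon_c$ one has $\omega=T/2$, and the correction in
(\ref{wegner}) oscillates in $\ln\tau$.

The separate series for $\omega_1$ and $\omega_2$ cannot be used beyond this
branch point. At $\varepsilon=0.05$, for instance, (\ref{om2}) gives
$\omega_2=-0.026$. Equations (\ref{det}) and (\ref{trace}), whose last terms
are there below $2\%$ of the sums, give the stable pair $0.090\pm0.044\,i$.
The negative values found in Ref.\ \cite{Folk99} thus indicate neither an
instability nor a lack of Borel summability.

We now turn to large orders. Consider a series $Q=\sum_kQ_kv^k$ at fixed
$r=u/v$. Let $2\pi i\,\sigma[Q]$ be its sum for ${\rm Im}\,v>0$ minus its sum
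for ${\rm Im}\,v<0$, both continued to $v>0$. By Cauchy's formula the positive
axis contributes
\begin{equation}\label{disp}
Q_k\simeq\int_0{\rm d}v\,v^{-k-1}\,\sigma[Q].
\end{equation}
The calculation has four steps. We find the dominant configuration of the
disorder, reduce the field to one soft mode, integrate over the remaining
fluctuations to get $\sigma[\beta]$, and transfer the result to the
eigenvalues.

In $d=4$ the sharp Sobolev inequality reads
$(\int|\nabla\phi|^2)^2\ge\frac{32\pi^2}3\int\phi^4$ \cite{Talenti76}. The
replica interaction lies between $-v_0$ and $u_0-v_0$ times
$(\sum_\alpha\phi_\alpha^2)^2/4!$. On the negative $v$ axis real instantons
therefore exist only for $r>1$, and their action is at least $1/[(r-1)|v|]$.
On the positive axis the action is at least $1/v$. So for $0<r<2$, which
includes the value $r=4/3$ of the fixed point, the positive axis dominates.
There the instantons with $j>r$ equal nonzero replicas have actions $j/(jv-u)$.
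These accumulate at $1/v$, and no single one dominates. For this reason we use
(\ref{ham}) without replicas.

The expansion in $\psi$ breaks down when $-\nabla^2+\psi$ acquires a zero
mode. By the Cauchy--Schwarz and Sobolev inequalities this requires
$\int\psi^2\ge32\pi^2/3$, with equality for
\begin{equation}
\psi=-2\Omega^2,\qquad\Omega=\frac{2\rho}{\rho^2+|x-x_0|^2}\,.
\end{equation}
This optimal fluctuation, of the kind familiar from band tails
\cite{Zittartz66}, has weight $e^{-1/v}$. The substitution
$\phi=\Omega\tilde\phi$, $\psi=\Omega^2\tilde\psi$ maps the problem onto the
unit sphere, of volume $V=8\pi^2/3$ \cite{Lipatov77}. Divergent sums are
regularized by continuing the sphere to $d$ dimensions. The kinetic operator
has eigenvalues $\lambda_l=(l+\frac d2)(l+\frac d2-1)$ with multiplicities
$d_l$, and we put $\xi_l=\lambda_0/\lambda_l$. In $d=4$,
$d_l=(l+1)(l+2)(2l+3)/6$.

Write $\tilde\phi=q/\sqrt V+\phi_\perp$ and
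$\tilde\psi=-\lambda_0+p+\sum y_lY_l$, where the sum runs over all orthonormal
harmonics with $l\ge2$. The five modes with $l=1$ are replaced by $x_0$ and
$\rho$. The functions $\rho\,\partial\psi/\partial\rho$ and
$\rho\,\partial\psi/\partial x_0^i$ are orthogonal, each with squared norm
$16V/5$. The normalized measure of these modes and of $p$ is therefore
\begin{equation}\label{measure}
\left(\frac4{5\pi v}\right)^{5/2}\frac{{\rm d}^4x_0\,{\rm d}\rho}{\rho^5}\;
\frac{{\rm d}p}{\sqrt{4\pi v}}\;e^{-(2-p)^2/4v}.
\end{equation}

The relevant region is $p\sim y_l\sim v^{1/2}$, $q\sim v^{-1/4}$. The mode $q$
must be treated exactly, while $\phi_\perp$ can be integrated out
perturbatively. The vertex $q^3\phi_\perp$ is absent because
$\int\phi_\perp=0$. Up to a factor which cancels in thermal averages, the
partition function becomes
\begin{equation}\label{Z}
Z=\int{\rm d}q\,e^{-mq^2/2-uq^4/4}\propto e^{z^2/4}D_{-1/2}(z),\qquad
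z=\frac m{\sqrt{2u}},
\end{equation}
where $D_{-1/2}$ is the parabolic cylinder function and
\begin{equation}\label{mass}
m=p-\frac1V\sum\frac{y_l^2}{\lambda_l-\lambda_0}
+\frac{u_0}{2V}\sum_{l\ge1}\frac{d_l}{\lambda_l-\lambda_0}\,.
\end{equation}
The largest terms omitted from the exponent in (\ref{Z}) have the form
$v^{3/2}q^2$ and $v^2q^4$. They move the zeros of $Z$ by ${\cal O}(v^{3/2})$
in $m$, and so change the weight (\ref{measure}) at a zero by a factor
$1+{\cal O}(\sqrt v)$. We work to this relative accuracy throughout.

The zeros $z_j$ of $D_{-1/2}$ form conjugate pairs in the left half plane. For
the upper ones $z_j^2\simeq-\ln2-i\pi(4j-1)$, $j=1,2,\ldots$
\cite{Alvarez00}. The first has the largest real part. Refining it with the
Taylor series of $D_{-1/2}$ gives
\begin{equation}\label{z1}
z_1=-2.1109+2.2670\,i .
\end{equation}
Thermal averages have poles at $m_j=z_j\sqrt{2u}$.

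The integral over $p$ is now that of the zero-dimensional model, and we treat
it as in Refs.\ \cite{McKane94,Alvarez00}. In the variable $w=p/(2\sqrt v)$ the
weight is $\exp[-(v^{-1/2}-w)^2]$, and to leading order the poles stay at
$w=z_j\sqrt{r/2}$. Perturbation theory expands the integral along the
horizontal line through $w=v^{-1/2}$. As $v\to0$ with a small positive phase,
this line passes below more and more of the lower poles. With a negative phase
it passes above the upper ones. The two integrals differ by a counterclockwise
contour around the poles. Thus $\sigma$ is the sum of the residues at all
zeros of $Z$. In zero dimensions this contribution is known to dominate the
large orders for $r<2$ \cite{Bray87,McKane94}, the same range as found above.

At distances much larger than $\rho$ the soft mode equals $\kappa\rho q$ times
the free propagator $1/(4\pi^2x^2)$, with $\kappa^2=64\pi^4/V=24\pi^2$. The
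fluctuation therefore acts as a local vertex. Comparing the four-point
functions for two different replicas and for a single replica with their tree
values, we find
\begin{equation}\label{vertex}
\tfrac13\delta v_0=\kappa^4\rho^4\langle q^2\rangle^2,\qquad
\delta v_0-\delta u_0=\kappa^4\rho^4\langle q^4\rangle ,
\end{equation}
to be averaged over the disorder per unit volume. Near a zero,
$\langle q^2\rangle^2=(2\partial_m\ln Z)^2\simeq4/(m-m_j)^2$. This double pole
differentiates the weight in (\ref{measure}), and its residue is $4/v$ times
the weight. The average $\langle q^4\rangle=4Z^{-1}\partial_m^2Z$ has only a
simple pole, with residue ${\cal O}(v^{-1/2})$. Hence $\delta u=\delta v$ to
our accuracy. The two-point function also has only simple poles, so field
renormalization can be neglected.

At a pole, $p$ is given by (\ref{mass}) with $m=m_j$. We insert this into the
action $(3/2v_0)[V(\lambda_0-p)^2+\sum y_l^2]$. The coefficient of $y_l^2$ is
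then multiplied by $(1-3\xi_l)/(1-\xi_l)$, which is positive for $l\ge2$.
Integration over the $y_l$ leaves $e^{-W_j+E}$, with
\begin{align}
W_j&=\frac1v\left(1-z_j\sqrt{u/2}\right)^2,\label{W}\\
E&=-\frac12\sum_{l\ge2}d_l\ln\frac{1-3\xi_l}{1-\xi_l}
-\frac{3r}2\sum_{l\ge1}\frac{d_l\,\xi_l}{1-\xi_l}
+\frac{2r-8/3}\varepsilon\,.\label{E}
\end{align}
The last term is the counterterm. Indeed, with $b=2u-\frac83v$ the classical
action in $d$ dimensions is
\begin{equation}\label{class}
\frac{(1+c\varepsilon)(1-b/\varepsilon)}v
=\frac1v-\frac b{v\varepsilon}-c\,\frac{\beta_v}{v^2}
\end{equation}
to this order. Here $c$ collects $\ln\rho\mu$ and the geometric factors which
depend on $d$. It drops out where $\beta_v=0$, and we omit it for the moment.

To evaluate $E$ we separate the terms linear and quadratic in $\xi_l$. The
propagator on the sphere at coinciding points gives
\begin{equation}
\sum_{l\ge0}\frac{d_l}{(l+\frac{d-1}2)^2-t^2}
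=\frac{\Gamma(\frac d2)\Gamma(1-\frac d2)}{\pi\Gamma(d)}\,
\Gamma(\tfrac{d-1}2+t)\,\Gamma(\tfrac{d-1}2-t)\cos\pi t .
\end{equation}
From its value and its derivative at $t=\frac12$,
\begin{equation}\label{dimreg}
\sum_{l\ge0}d_l\xi_l=0,\qquad
\sum_{l\ge0}d_l\xi_l^2=\frac4{3\varepsilon}-\frac29+{\cal O}(\varepsilon).
\end{equation}
These sums enter $E$ with the coefficients $1-\frac32r$ and $2-\frac32r$, so
the pole in $\varepsilon$ cancels. The remainder converges in $d=4$. With a
common cutoff $l\le L\to\infty$ its four pieces are \cite{note2}
\begin{align}
\sum_{l\ge0}d_l\xi_l&=\tfrac13L(L+4)+1,\qquad
\sum_{l\ge0}d_l\xi_l^2\simeq\tfrac43(\ln L+\gamma_E)-\tfrac23,\nonumber\\
\sum_{l\ge1}\frac{d_l\,\xi_l}{1-\xi_l}&\simeq\tfrac13L(L+4)
+\tfrac43(\ln L+\gamma_E)-\tfrac{11}9,\nonumber\\
\sum_{l\ge2}d_l\ln\frac{1-3\xi_l}{1-\xi_l}&\simeq-\tfrac23L(L+4)
-\tfrac{16}3\ln L+\tfrac{61}9+\ln\frac{768A^8}{3125},\label{sums}
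\end{align}
where $\gamma_E$ is Euler's constant and $A=1.282427$ is the Glaisher--Kinkelin
constant. Subtracting the first two sums with the above coefficients, and
adding them back in the form (\ref{dimreg}), we get
\begin{equation}\label{Eval}
E=-\frac72+\frac83(r-\gamma_E)-\frac12\ln\frac{768A^8}{3125}\,.
\end{equation}

We can now collect the factors. Fluctuations with sizes between $\rho$ and
$\rho+{\rm d}\rho$ add $N\,{\rm d}\rho/\rho$ to $\sigma[u]$ and $\sigma[v]$ at
larger distances. By (\ref{measure}) and (\ref{vertex}),
\[
N=\frac{3\kappa^4}{16\pi^2}\left(\frac4{5\pi v}\right)^{5/2}
\frac1{\sqrt{4\pi v}}\;\frac4v\;e^E\sum_je^{-W_j},
\]
where the sum includes both members of each conjugate pair. Since
$\mu\sim1/\rho$, this gives
\begin{equation}\label{N}
\sigma[\beta_u]=\sigma[\beta_v]=-N,\qquad
N=\frac{4C_0\,e^{8r/3}}{v^4}\sum_je^{-W_j},\qquad
C_0=\frac{36\sqrt3}{\pi A^4}\,e^{-7/2-8\gamma_E/3}.
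\end{equation}
Where $\beta_v\neq0$, the last term of (\ref{class}) multiplies $N$ by
$\exp(c\beta_v/v^2)$. A redefinition of the couplings by an amount $\delta g$
of order $N$ changes the $\beta$-functions by $(\beta_v/v^2)\,\delta g$ to
leading order. It can thus remove this factor, and it leaves the exponents
unchanged. What remains is independent of $\varepsilon$, as minimal
subtraction requires. So (\ref{N}) is the result in that scheme.

Expanding about $x=k$ one has, for fixed $h$ and complex $\theta$,
\begin{equation}\label{laplace}
\int^\infty{\rm d}x\,x^{k+h-1}e^{-x+\theta\sqrt x}
=\Gamma(k+h)\,e^{\theta\sqrt k+\theta^2/8}\left[1+{\cal O}(k^{-1/2})\right].
\end{equation}
We use this in (\ref{disp}) with $x=1/v$ and $\theta=z_j\sqrt{2r}$. Only $z_1$
and its conjugate survive as $k\to\infty$. For $0<r<2$ the coefficient of
$v^k$ in either $\beta$-function is then
\begin{equation}\label{betak}
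\beta_k(r)\simeq-8C_0\,e^{8r/3}\,\Gamma(k+4)\;
{\rm Re}\,\exp\left(z_1\sqrt{2rk}-\tfrac14rz_1^2\right).
\end{equation}

The case $u=0$ provides an independent test. There $\langle q^2\rangle=1/m$,
so the zeros are replaced by a single double pole at $m=0$ with coefficient $1$
instead of $4$. The same steps give $-C_0\Gamma(k+4)$ for the coefficient of
$v^k$ in $\beta_v$. The published result for the $O(n)$ model with coupling
$g=-v$ is \cite{McKane84,Kompaniets17}
\[
\beta(g)=\sum_k\bar\beta_k(-g)^k,\qquad
\bar\beta_k\simeq k!\,k^{3+n/2}\,
\frac{36\cdot3^{(n+1)/2}}{\pi\,\Gamma(2+n/2)\,A^{2n+4}}\,
e^{-\frac32-\frac{n+8}3(\gamma_E+\frac34)} .
\]
At $n=0$ it agrees with ours in sign, power and constant. This checks the
measure, the determinant, the vertex and the identification of the scheme.

As in the pure model \cite{Kompaniets17}, the known orders are too low for a
quantitative comparison. For $k=3,\ldots,6$ the exact ratios
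$\beta_k(4/3)/\beta_k(0)$ for $\beta_v$ are $-0.46$, $-0.37$, $-0.10$, $0.03$.
The asymptotic formulas give $-0.88$, $-0.14$, $0.07$, $0.07$.

It remains to pass to the eigenvalues. Since $N$ is exponentially small, its
effect can be calculated to first order. At leading order in $s$,
\[
B=v\begin{pmatrix}4&-16/3\\2&-8/3\end{pmatrix},\qquad T=\tfrac43v .
\]
The right and left eigenvectors belonging to the small eigenvalue
$\omega_1\simeq2\varepsilon$ are $g^*=(u^*,v^*)\simeq v(\frac43,1)$ and
$\ell=v^{-1}(-\frac32,3)$, with $\ell\cdot g^*=1$. Let $e=(1,1)$, so that
$\ell\cdot e=3/(2v)$. By (\ref{N}) the fixed point is displaced by
\begin{equation}
\sigma[g^*]=NB^{-1}e\simeq N\,\frac{\ell\cdot e}{2\varepsilon}\,g^*
=\frac{3N}{4v\varepsilon}\,g^* .
\end{equation}
The matrix $B$ changes for two reasons. The term (\ref{N}) has to be
differentiated, and its leading derivative is $\partial N/\partial v=N/v^2$.
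In addition, the one loop matrix is linear in the couplings and is rescaled by
the displacement. The two effects are of the same order:
\begin{equation}
\sigma[B]=-\frac N{v^2}\begin{pmatrix}0&1\\0&1\end{pmatrix}
+\frac{3N}{4v\varepsilon}\,B .
\end{equation}
The second term is negligible in $\sigma[\omega_1]=\ell\cdot\sigma[B]g^*$, but
it contributes to $\sigma[T]=-N/v^2+N/\varepsilon$. With
$\varepsilon\simeq106v^2/27$ we obtain
\begin{equation}\label{sigmaom}
\sigma[\omega_1]=-\frac32\frac N{v^2},\qquad
\sigma[T]=-\frac{79}{106}\frac N{v^2},\qquad
\sigma[\omega_2]=\frac{40}{53}\frac N{v^2}\,.
\end{equation}
Finally we insert (\ref{vinv}) and $r=\frac43+{\cal O}(s)$, apply (\ref{disp})
in the variable $s$, and use (\ref{laplace}) with $x=1/(as)$ and $h=6$. The
result is
\begin{align}
\omega_{1,k}&=-K\,a^k\,\Gamma(k+6)\;{\rm Re}\left\{
e^{z_1\sqrt{8k/3}-z_1^2/3}\left[1+{\cal O}(k^{-1/2})\right]\right\},
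\nonumber\\
K&=\frac{432\sqrt3}{\pi A^4}\exp\left[\frac1{18}-\frac83\gamma_E
-\frac{220+126\zeta(3)}{159}\right]=1.931 .\label{final}
\end{align}
With the value (\ref{z1}) this is Eq.\ (\ref{main2}). The factor $-80/159$ for
$\omega_{2,k}$ follows from (\ref{sigmaom}).

By (\ref{final}) the Borel transforms $\sum_k\omega_{i,k}t^k/k!$ have radius of
convergence $1/a$. Their first $k$ coefficients change sign only
${\cal O}(\sqrt k)$ times. A real power series whose sign changes have density
zero is singular at the positive point of its circle of convergence (Fabry's
theorem \cite{Bieberbach55}). The singularity at $t=\sqrt{106/27}=1.981$
therefore lies on the path of the Borel integral, and the
$\sqrt\varepsilon$-expansion of $\omega$ is {\bf not Borel summable}. The cause
is the one suggested in Ref.\ \cite{Folk99} on the basis of the
zero-dimensional model: zeros of the partition function, here of rare regions
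which are about to order.

The series thus fails for two separate reasons. The branch point at $s_c$ makes
the coefficients grow like $9.3^k$ and governs the known orders; the envelope
of (\ref{main2}) overtakes it only at $k$ of about forty. This defect is
removed by working with $T$ and $\Delta$. The Borel singularity cannot be
removed in this way, since $\sigma[T]\neq0$. By (\ref{N}) it is also present in
the $\beta$-functions used at fixed $d=3$. There, however, the resummed fixed
point has $r\approx3$ \cite{Kompaniets21}, where the alternating contribution
from the negative axis is the larger one. This supports the suggestion
\cite{Bray87,Pelissetto00} that summation at fixed $r$ can give good numbers
in low orders, such as those of Ref.\ \cite{Folk99}, without converging as the
order is increased.

\begin{thebibliography}{99}
\bibitem{Wegner72} F. J. Wegner, Phys. Rev. B {\bf 5}, 4529 (1972).
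\bibitem{Harris74} A. B. Harris, J. Phys. C {\bf 7}, 1671 (1974).
\bibitem{Khmel75} D. E. Khmel'nitskii, Sov. Phys. JETP {\bf 41}, 981 (1975).
\bibitem{Grinstein76} G. Grinstein and A. Luther, Phys. Rev. B {\bf 13}, 1329
(1976).
\bibitem{Folk99} R. Folk, Yu. Holovatch, and T. Yavors'kii, JETP Lett.
{\bf 69}, 747 (1999); cond-mat/9811050.
\bibitem{Kompaniets21} M. V. Kompaniets, A. Kudlis, and A. I. Sokolov, Phys.
Rev. E {\bf 103}, 022134 (2021); arXiv:2011.10782, Eqs. (6), (8), (21), (35)
and (36).
\bibitem{Bray87} A. J. Bray, T. McCarthy, M. A. Moore, J. D. Reger, and
A. P. Young, Phys. Rev. B {\bf 36}, 2212 (1987).
\bibitem{McKane94} A. J. McKane, Phys. Rev. B {\bf 49}, 12003 (1994).
\bibitem{Alvarez00} G. \'Alvarez, V. Mart\'in-Mayor, and J. J. Ruiz-Lorenzo,
J. Phys. A {\bf 33}, 841 (2000); cond-mat/9910186.
\bibitem{Dotsenko99} V. Dotsenko, J. Phys. A {\bf 32}, 2949 (1999).
\bibitem{Pakhnin00} D. V. Pakhnin and A. I. Sokolov, Phys. Rev. B {\bf 61},
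15130 (2000).
\bibitem{Pelissetto00} A. Pelissetto and E. Vicari, Phys. Rev. B {\bf 62},
6393 (2000).
\bibitem{Hasenbusch07} M. Hasenbusch, F. Parisen Toldin, A. Pelissetto, and
E. Vicari, J. Stat. Mech. P02016 (2007).
\bibitem{Lipatov77} L. N. Lipatov, Sov. Phys. JETP {\bf 45}, 216 (1977);
E. Br\'ezin, J. C. Le Guillou, and J. Zinn-Justin, Phys. Rev. D {\bf 15}, 1544
(1977).
\bibitem{McKane84} A. J. McKane, D. J. Wallace, and O. F. de Alcantara Bonfim,
J. Phys. A {\bf 17}, 1861 (1984); A. J. McKane, arXiv:1807.00656.
\bibitem{Dunne22} G. V. Dunne and M. Meynig, arXiv:2111.15554.
\bibitem{Kleinert95} H. Kleinert and V. Schulte-Frohlinde, Phys. Lett. B
{\bf 342}, 284 (1995).
\bibitem{Folk00} R. Folk, Yu. Holovatch, and T. Yavors'kii, Phys. Rev. B
{\bf 61}, 15114 (2000); cond-mat/9909121, Eqs. (11) and (12).
\bibitem{note1} Our $v$ is $-v$ of Ref. \cite{Folk00}. In Ref.
\cite{Kompaniets21}, $g_1=-v$, $g_2=u$, and the labels of the two eigenvalues
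are interchanged.
\bibitem{Aharony18} O. Aharony and V. Narovlansky, Phys. Rev. D {\bf 98},
045012 (2018).
\bibitem{Talenti76} G. Talenti, Ann. Mat. Pura Appl. {\bf 110}, 353 (1976).
\bibitem{Zittartz66} J. Zittartz and J. S. Langer, Phys. Rev. {\bf 148}, 741
(1966); J. L. Cardy, J. Phys. C {\bf 11}, L321 (1978).
\bibitem{note2} The first three sums follow from $d_l\xi_l=(2l+3)/3$ and
partial fractions. In the fourth, the argument of the logarithm is
$(l-1)(l+4)/[l(l+3)]$. The coefficient of $\ln j$ is
$d_{j+1}+d_{j-4}-d_j-d_{j-3}=8j$, and
$8\sum_{j\le L}j\ln j\simeq(4L^2+4L+\frac23)\ln L-2L^2+8\ln A$. The lower end
of the sum adds $\ln(768/3125)$. The upper end adds
$-(4L^2+4L+6)\ln L+\frac43L^2-\frac83L+\frac{61}9$.
\bibitem{Kompaniets17} M. V. Kompaniets and E. Panzer, Phys. Rev. D {\bf 96},
036016 (2017).
\bibitem{Bieberbach55} L. Bieberbach, {\it Analytische Fortsetzung} (Springer,
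Berlin, 1955).
\end{thebibliography}
\end{document}
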